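\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Tokens on circles and a short proof of the superpolynomial\\ lower bound for subset partition graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that subset partition graphs with the strong adjacency, endpoint-count, and one-subset properties can have superpolynomial diameter. The construction moves $d$ tokens in turn around $d$ circles, and its verification uses only parity and divisibility. In every fixed dimension $d$ it gives a diameter of the optimal order $n^{d-1}$.
\end{abstract}

\noindent{\small {\bf MSC:} 05C12, 05C38, 52B05\\
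{\bf Keywords:} subset partition graphs, Hirsch Conjecture, induced paths}

\section{Introduction}\label{section:introduction}

Santos' counterexample~\cite{Santos:Hirsch} to the Hirsch Conjecture drew new attention to the question of whether the diameter of a polytope is bounded by a polynomial in its number of facets. One way to study this question is to keep a few combinatorial features of polyhedral graphs, discard the geometry, and see how large the diameter can then become~\cite{EHRR}. Kim~\cite{Kim} introduced subset partition graphs in order to test such features separately.

Write $K(n,d)$ for the largest diameter of a $d$-dimensional subset partition graph on $n$ symbols with the strong adjacency, endpoint-count, and one-subset properties. The main result of Kim's paper~\cite[Theorem~4.4]{Kim}, whose construction is credited there to Santos, states that there is a universal constant $\kappa>0$ such that
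\begin{equation}\label{equation:kim}
K(n,d)\ \geq\ \kappa\, n^{d/4}\qquad\text{for infinitely many $n$ and $d$.}
\end{equation}
Thus these three properties do not force a polynomial diameter.

In this paper we prove~\eqref{equation:kim} with $\kappa=1$, for every $d\geq2$ and all $n$ above an explicit threshold (see Theorem~\ref{theorem:lower}). We place $d$ tokens on $d$ circles whose lengths are twice pairwise coprime numbers, advance the tokens in turn, and record the occupied positions. The proof needs no induction, Hamiltonian paths, finite fields, or probability, and it relies on no earlier result. It yields the exponent $d-1$ in place of $d/4$. This exponent was already known~\cite{CriadoSantos}; our contribution is the proof.

\vskip12pt

\noindent{\bf Outline of this paper:} Section~\ref{section:previous} reviews the earlier constructions, and Section~\ref{section:spg} contains the definitions. The proof is in Section~\ref{section:bounds}. Section~\ref{section:final} discusses the limits of the construction.

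\section{Previous constructions}\label{section:previous}

The \emph{Johnson graph} $J(n,d)$ has as vertices the $d$-subsets of an $n$-set, two of them being adjacent when they share $d-1$ elements. The number $K(n,d)$ is the length of a longest induced path in $J(n,d)$, which is also the largest diameter of a strongly connected pure $(d-1)$-complex on $n$ vertices~\cite[Proposition~2.5]{Santos:progress}. Most of the literature uses this last formulation. Nothing in this section is needed for our proof.

\subsection{Combinatorial constructions}

The proof in~\cite{Kim} starts from a Hamiltonian path in the polar of a cyclic polytope, which exists by a theorem of Klee~\cite{Klee}. It doubles every symbol and then interpolates between consecutive sets. The resulting diameter is of order $n^{d/4}$ for fixed $d$. It is less than $4n^{d/4}/(d/4)!$, so this construction gives a single constant $\kappa$ only over a bounded range of dimensions.

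H\"ahnle~\cite{Hahnle} gave a general method of replicating symbols and interpolating, based on the Lov\'asz Local Lemma. Santos~\cite{Santos:progress} gave an elementary recursion: the join of two complexes whose dual graphs are paths has a grid as its dual graph, and one passes to a long induced path in that grid. Starting from a construction for $d=3$ that uses a Hamiltonian decomposition of a complete graph, he obtained the exponent $2d/3$. Starting from the edges of a path, the same recursion gives $d/2$. A more involved construction of Wojciechowski~\cite{Wojciechowski} gives induced cycles of length $\Omega(m^{d-1})$ in the Cartesian power $K_m^d$, which is an induced subgraph of $J(md,d)$.

\subsection{Algebraic and probabilistic constructions}

The work closest to ours is that of Criado and Santos~\cite{CriadoSantos}, who proved that $K(n,d)=\Theta(n^{d-1})$ for fixed $d$. They color the terms of a linear recurrence over a finite field cyclically and take the windows of $d$ consecutive terms. This requires the period theorem for such recurrences, together with a primitive polynomial having no zero coefficient, which they obtain from an estimate for Euler's function. Probabilistic methods later gave the sharp constant (see Bohman and Newman~\cite{BohmanNewman}) and then the exact value of $K(n,d)$ for fixed $d\geq3$ and large $n$ (Glock, Parczyk, Rathke, and Szab\'o~\cite{GPRS}).

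As in~\cite{CriadoSantos}, our sets are the windows of a cyclically colored sequence, but each color is now simply a counter. The use of cycles of coprime lengths to obtain a long period is classical: it underlies Landau's work on permutations of large order~\cite{Landau}, and sequences with coprime periods are also interleaved in the construction of covering sequences (see~\cite[Section~3]{TaVu}). We have not seen this device used for the present problem, nor the doubling of the lengths that makes it give the optimal exponent.

\section{Subset partition graphs}\label{section:spg}

We recall from~\cite{Kim} the notions that we need.

\begin{definition}
Let $S$ be a set of $n$ \emph{symbols} and let $\mathcal{A}$ be a family of $d$-subsets of $S$. A $d$-dimensional \emph{subset partition graph} of $\mathcal{A}$ is a connected graph $G$ whose vertices are the non-empty blocks of a partition of $\mathcal{A}$.
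\end{definition}

A symbol need not occur in any member of $\mathcal{A}$. The three properties in the definition of $K(n,d)$ are:
\begin{itemize}
\item {\bf one-subset:} every vertex of $G$ consists of a single member of $\mathcal{A}$.
\item {\bf strong adjacency:} two distinct vertices of $G$ are adjacent exactly when a member of one and a member of the other share $d-1$ symbols.
\item {\bf endpoint-count:} no set of $d-1$ symbols lies in three members of $\mathcal{A}$.
\end{itemize}

\section{Upper and lower bounds}\label{section:bounds}

\subsection{Upper bound}

For comparison, we first record a crude form of the count in~\cite[Corollary~2.7]{Santos:progress}.

\begin{remark}\label{remark:upper}
By strong adjacency, each edge of $G$ comes from a $(d-1)$-set lying in two members of $\mathcal{A}$. By endpoint-count, distinct edges come from distinct $(d-1)$-sets. Hence $K(n,d)\leq\binom{n}{d-1}$.
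\end{remark}

\subsection{Lower bound}

\begin{theorem}\label{theorem:lower}
Let $d\geq2$, and let $p$ be the $d$-th prime. For every $n\geq2d$,
\[
K(n,d)\ \geq\ \Bigl(\frac{n}{2dp}\Bigr)^{d-1}.
\]
In particular, $K(n,d)\geq n^{d/4}$ for every $n\geq(2dp)^2$.
\end{theorem}

\begin{proof}
For $i=1,\ldots,d$, let $q_i$ be the largest power of the $i$-th prime (possibly~$1$) that does not exceed $n/(2d)$. These numbers are pairwise coprime and larger than $n/(2dp)$. Let $Q$ be the smallest product of $d-1$ of them.

Arrange some of the $n$ symbols in $d$ disjoint circles of lengths $2q_1,\ldots,2q_d$, and put one token on each circle. The tokens take turns in the order $1,\ldots,d,1,\ldots,d,\ldots$, and a move advances a token by one position. Stop when every token has moved $2Q-1$ times. Let $A_t$ be the set of occupied symbols after $t$ moves. Clearly $|A_t\cap A_{t+1}|=d-1$.

Conversely, suppose that $s<t$ and $|A_s\cap A_t|\geq d-1$. Let $m_i$ be the number of moves made by token $i$ between times $s$ and $t$. At least $d-1$ tokens end where they began, and for each of these, $2q_i$ divides $m_i$. Their numbers of moves are thus even, and they differ by at most one because the tokens take turns. So they all equal the same number $m$. By coprimality, $m/2$ is divisible by a product of $d-1$ of the $q_i$. Since $m/2<Q$, this forces $m=0$. Therefore only one token has moved, and $t=s+1$.

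It follows that the sets $A_t$ are distinct, and that two of them share $d-1$ symbols exactly when they are consecutive. So the path $\{A_0\},\{A_1\},\ldots$ is a subset partition graph with the one-subset and strong adjacency properties. It satisfies endpoint-count because three indices cannot be pairwise consecutive. Its diameter is
\[
d(2Q-1)\ \geq\ Q\ \geq\ \Bigl(\frac{n}{2dp}\Bigr)^{d-1}.
\]
If $n\geq(2dp)^2$, this is at least $n^{(d-1)/2}\geq n^{d/4}$.
\end{proof}

This proves~\eqref{equation:kim} with $\kappa=1$, and with both $n$ and $d$ unbounded. By Remark~\ref{remark:upper}, the exponent $d-1$ is best possible.

\begin{example}\label{example:circles}
For $d=3$ and $n=30$ we have $(q_1,q_2,q_3)=(4,3,5)$ and $Q=12$. The circles are shown in Figure~\ref{figure:circles}. The path has length $69$ and begins
\[
\{a_0,b_0,c_0\},\ \{a_1,b_0,c_0\},\ \{a_1,b_1,c_0\},\ \{a_1,b_1,c_1\},\ \{a_2,b_1,c_1\},\ \ldots
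\]
The doubling of the lengths matters. On circles of lengths $4$, $3$, and $5$, the first two tokens would complete a lap after $4$ and $3$ moves respectively, and $A_{10}=\{a_0,b_0,c_3\}$ would already share two symbols with $A_0$.
\end{example}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \xs/\len/\lst/\sym/\tok in {0/8/7/a/2, 4/6/5/b/1, 8/10/9/c/1}{
  \begin{scope}[xshift=\xs cm]
    \draw (0,0) circle (1);
    \foreach \k in {0,...,\lst}{
      \filldraw[fill=white] ({90-360*\k/\len}:1) circle (2pt);
      \node at ({90-360*\k/\len}:1.42) {$\sym_{\k}$};
    }
    \fill ({90-360*\tok/\len}:1) circle (4pt);
  \end{scope}
}
\end{tikzpicture}
\caption{The tokens of Example~\ref{example:circles} after four moves.}\label{figure:circles}
\end{figure}

\section{Final remarks and open problems}\label{section:final}

By Chebyshev's estimate $p=O(d\log d)$, the threshold $(2dp)^2$ in Theorem~\ref{theorem:lower} is polynomial in $d$. Some restriction on $n$ is unavoidable: since $K(n,d)\leq2^n$, the bound~\eqref{equation:kim} fails when $n=O(d)$ and $d$ is large. In that range our construction is of no use, whereas those of~\cite{Kim} and~\cite{Hahnle} give diameters exponential in $d$.

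Like the graphs behind~\cite[Theorem~4.4]{Kim}, ours lack the \emph{dimension reduction} property, which requires the vertices containing any given set of symbols to induce a connected subgraph. This fails as soon as a token returns to a symbol it has left, so the construction gives no lower bound for polytopes.

For fixed $d$ and large $n$, the factor $p$ can be removed. Take for the $q_i$ the $d$ largest integers that are at most $n/(2d)$ and congruent to $1$ modulo $d!$. A prime dividing two of them would divide $j\cdot d!$ for some $0<j<d$, and hence $d!$, which is impossible. So they are pairwise coprime, and the same proof gives
\[
K(n,d)\ \geq\ (2d-o(1))\Bigl(\frac{n}{2d}\Bigr)^{d-1}.
\]
As with the bound of~\cite{CriadoSantos}, this falls short of the true value by a factor exponential in $d$. We therefore ask:

\begin{problem}
Find an equally short explicit construction whose diameter, for large $n$, is within a factor polynomial in $d$ of $\binom{n}{d-1}$.
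\end{problem}

\end{document}
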